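\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\nhat}[1]{\{1,2,\ldots,#1\}}
\newcommand{\dlog}{\overline d_{\log}}
\newcommand{\dbar}{\overline d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monochromatic subset sums]{Monochromatic subset sums with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the natural numbers are coloured with $r$ colours, some colour class has a large set of subset sums. Erd\H os asked how large, with size measured by upper logarithmic density. Conlon, Fox and Pham showed that for two colours the best possible bound is $(2+\sqrt3)/4$, and they conjectured a formula for general $r$.

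We prove their conjecture. For every $r\geq2$ the best possible bound is $1-(r-1)/(2rb)$, where $b$ is the root of $b^r-2rb+r-1=0$ that exceeds $1$.

We also solve the problem, for every $r$, when the set being coloured consists of the primes, the $k$th powers, the $k$th powers of primes, or the values of a polynomial with no fixed prime divisor. These cases rest on an argument about iterated sumsets that Barber, Hindman, Leader and Strauss used to construct infinite partition regular systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a subset of $\ben=\{1,2,\ldots\}$. We write $FS(A)$ for the set of {\it subset sums\/} of $A$, that is, the numbers obtained by adding one or more distinct members of $A$. The {\it upper logarithmic density\/} of a set $B\subseteq\ben$ is
\[
\dlog(B)=\limsup_{x\to\infty}\frac1{\log x}\sum_{n\in B,\ n\leq x}\frac1n.
\]
For an infinite set $S\subseteq\ben$ and an integer $r\geq2$, let
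\[
c_r(S)=\inf\ \max_{1\leq i\leq r}\ \dlog\big(FS(A_i)\big),
\]
where the infimum is over all partitions $S=A_1\cup\cdots\cup A_r$. In other words, $c_r(S)$ is the density of subset sums that one can guarantee for some colour class, whenever $S$ is coloured with $r$ colours. Only the summands are required to share a colour. The colour of the sum plays no part.

For example, a single colour class may contain all the numbers between $x$ and $y$, where $y$ is much larger than $x$. The sums of these numbers fill most of the range from $x$ to about $y^2/2$, and go no further. So if we colour very long blocks of integers, using the colours in rotation, then every $FS(A_i)$ has long gaps. Colourings of this kind show that $c_r(\ben)<1$.

The problem of finding $c_2(\ben)$ was raised by Erd\H os \cite{E}. Forty years later Conlon, Fox and Pham solved it, and gave an upper bound for any number of colours.

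\begin{theorem}\label{CFP} Let $r\geq2$, and let $b$ be the unique root of $b^r-2rb+r-1=0$ with $b>1$. Then
\begin{equation}\label{CFPbound}
c_r(\ben)\leq\Big(1-\frac1{2b}\Big)\Big(1+\frac1{2rb-r}\Big).
\end{equation}
Equality holds when $r=2$, so that $c_2(\ben)=(2+\sqrt3)/4$.
\end{theorem}

\begin{proof} \cite[Theorem 1]{CFP}.\end{proof}

In the same paper they made the following conjecture.

\begin{conjecture}\label{conj} Equality holds in \eqref{CFPbound} for every $r\geq3$.
\end{conjecture}

Their lower bound for two colours is proved in two stages. They first show that at every scale some colour has a long interval of subset sums, which turns the question into one about colourings of the scales. They then solve that question with the help of the Brouwer fixed-point theorem. Two colours must alternate as the scale increases. Three or more colours can recur in any order at all, and one has to show that no irregular order does better than rotation.

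We shall prove Conjecture \ref{conj} in Section~\ref{rotation}. We keep the two stages of \cite{CFP}, and the new step is the solution of the problem about scales for every $r$ (Theorem \ref{scales}). We shall in fact determine $c_r(S)$ for all sets $S$ of the following kind.

\begin{definition}\label{admissible} Let $0<\theta\leq1$. A set $S\subseteq\ben$ is {\it admissible with exponent $\theta$\/} if and only if the following hold as $x\to\infty$.
\begin{itemize}
\item[(1)] $|S\cap[1,x]|\leq x^{\theta+o(1)}$.
\item[(2)] There is some $s\in\ben$ such that, uniformly in $n$, the equation $a_1+\cdots+a_s=n$ has at most $x^{s\theta-1+o(1)}$ solutions with every $a_i\in S\cap[1,x]$.
\item[(3)] For each $\eta>0$ there are sets $T_x\subseteq S\cap(x,2x]$, defined for all large $x$, such that $|T_x|\geq x^{\theta-o(1)}$ and no prime divides more than $\eta|T_x|$ members of $T_x$.
\end{itemize}
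\end{definition}

We shall see that $\ben$ and the set of primes are admissible with exponent $1$, and that the $k$th powers are admissible with exponent $1/k$. The value of $c_r(S)$ turns out to depend only on $r$ and $\theta$. For instance, two colours on the squares give $(3+\sqrt5)/6$.

The first stage of the proof is the following lemma.

\begin{lemma}\label{interval} Let $S$ be admissible with exponent $\theta$, let $S$ be coloured with $r$ colours, and let $\epsilon>0$. For every sufficiently large $x$ there is a colour class $A$ such that $FS\big(A\cap(x,2x]\big)$ contains every integer in $[x^{1+\epsilon},x^{1+\theta-\epsilon}]$.
\end{lemma}

For $S=\ben$ a sharper form of this lemma is in \cite{CFP}. Related statements for polynomial values occur in the work of the same authors on Ramsey complete sequences \cite{CFPb}. Long progressions in the subset sums of dense sets go back to Freiman and S\'ark\"ozy (see \cite{Sa}), and were developed further by Lev \cite{L} and by Szemer\'edi and Vu \cite{SV}.

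Our proof of Lemma \ref{interval} uses the main idea of Barber, Hindman, Leader and Strauss \cite{BHLS}, which originates in \cite{BHL}. Here and below, $hY$ denotes the sumset $Y+Y+\cdots+Y$ with $h$ terms. If $Y$ is symmetric, contains $0$ and has positive density, then the sets $hY$ must soon stop growing, as otherwise they would contain too many disjoint translates of $Y$. They therefore settle down to a subgroup. In \cite{BHLS} this is used to solve every sufficiently long equation of a certain infinite system inside one colour class. We use it to solve the long equation $a_1+\cdots+a_h=n$. Since logarithmic density does not notice a factor of $x^{o(1)}$, we can afford to apply it to sets of density $x^{-o(1)}$, and this is what lets it reach sparse sets such as the squares.

Section~\ref{proof-of-interval} contains the proof of Lemma \ref{interval}, followed by a version of the main result (Theorem \ref{main}) in which the number of summands is restricted. Theorem \ref{CFP} is not used in any of the proofs. The only outside results that we need are the prime number theorem and Hua's lemma, and these serve only to check that particular sets are admissible.

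\section{Using the colours in rotation is optimal}\label{rotation}

Throughout this section $r\geq2$ is fixed. For $\lambda>1$ and $b>1$ let
\[
f_\lambda(b)=\frac{1-1/(\lambda b)}{1-b^{-r}},
\qquad\text{and let}\qquad
\Gamma_r(\lambda)=\inf_{b>1}f_\lambda(b).
\]
We begin by evaluating this infimum.

\begin{lemma}\label{calculus} Let $\lambda>1$. The equation $b^r-\lambda rb+r-1=0$ has exactly one root $b_0$ with $b_0>1$, and
\[
\Gamma_r(\lambda)=f_\lambda(b_0)=\Big(1-\frac1{\lambda b_0}\Big)\Big(1+\frac1{\lambda rb_0-r}\Big)=1-\frac{r-1}{\lambda rb_0}.
\]
In particular $\Gamma_r(\lambda)<1$, and $\Gamma_r$ is continuous.
\end{lemma}

\begin{proof} The polynomial $b^r-\lambda rb+r-1$ is convex on $[1,\infty)$, negative at $1$, and positive for large $b$. So it has exactly one root $b_0>1$. This root is simple, and hence depends continuously on $\lambda$. Now
\[
b\,\frac{f_\lambda'(b)}{f_\lambda(b)}=\frac1{\lambda b-1}-\frac r{b^r-1},
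\]
which has the same sign as $b^r-\lambda rb+r-1$. Thus $f_\lambda$ is least at $b_0$. The formulae follow on substituting $b_0^r-1=r(\lambda b_0-1)$.
\end{proof}

For a measurable set $V\subseteq[0,\infty)$ we write $|V|$ for its Lebesgue measure, and we let $\dbar(V)=\limsup_{T\to\infty}|V\cap[0,T]|/T$. Taking logarithms converts $\dlog$ into $\dbar$, as follows.

\begin{lemma}\label{logs} Let $V\subseteq[0,\infty)$ be a union of pairwise disjoint closed intervals whose left endpoints $u$ satisfy $\sum e^{-u}<\infty$. Then $\dlog(\{n\in\ben:\log n\in V\})=\dbar(V)$.
\end{lemma}

\begin{proof} If $0\leq u\leq v$, then the sum of $1/n$ over the integers $n\in[e^u,e^v]$ differs from $v-u$ by at most $e^{-u}$. Hence the sum of $1/n$ over those $n$ with $\log n\in V\cap[0,T]$ differs from $|V\cap[0,T]|$ by an amount bounded independently of $T$.
\end{proof}

We come now to the problem about scales. One should think of $\chi(j)$ as a colour whose subset sums cover everything from $e^j$ to $e^{\mu(j+1)}$.

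\begin{theorem}\label{scales} Let $\mu>1$, let $j_0\in\ben$, and let $\chi:\{j_0,j_0+1,\ldots\}\to\nhat r$. For $i\in\nhat r$ let
\[
V_i=\bigcup_{\chi(j)=i}[\,j,\ \mu(j+1)\,].
\]
Then $\dbar(V_i)\geq\Gamma_r(\mu)$ for some $i$.
\end{theorem}

\begin{proof} Suppose not. Pick $c<\Gamma_r(\mu)$ and an integer $t_0\geq j_0$ such that
\begin{equation}\label{sparse}
|V_i\cap[0,T]|\leq cT\quad\text{for all $i$ and all $T\geq t_0$.}
\end{equation}
Since $c<1$, every connected component of every $V_i$ is bounded. So each component is a closed interval whose right endpoint is $\mu$ times an integer.

We define integers $t_0<t_1<t_2<\cdots$ as follows. Given $t_n$, let $i_n=\chi(t_n)$, and let $\mu t_{n+1}$ be the right endpoint of the component of $V_{i_n}$ that contains $[t_n,\mu(t_n+1)]$. Let $J_n=[t_n,\mu t_{n+1}]$, so that $J_n\subseteq V_{i_n}$. If $m<n$ and $i_m=i_n$, then $J_m$ and $J_n$ lie in components with different right endpoints, and so they are disjoint.

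Define the {\it load\/} of colour $i$ at stage $n$ to be
\[
D_i(n)=\sum_{m<n,\ i_m=i}(\mu t_{m+1}-t_m).
\]
This is the total length of some disjoint intervals in $V_i\cap[0,\mu t_n]$, so by \eqref{sparse}
\begin{equation}\label{cap}
0\leq D_i(n)\leq c\mu t_n\quad\text{for all $i$ and $n$.}
\end{equation}
Between stages $n$ and $n+1$ the load of colour $i_n$ increases by $\mu t_{n+1}-t_n$, and the other loads are unchanged. Let $g_n=c\mu t_{n+1}-D_{i_n}(n+1)$. Then $g_n\geq0$ by \eqref{cap}, and
\begin{equation}\label{slack}
t_n-D_{i_n}(n)=(1-c)\mu t_{n+1}+g_n.
\end{equation}
In particular $t_{n+1}\leq t_n/\big((1-c)\mu\big)$. Therefore $\rho=\limsup_{n\to\infty}t_n^{1/n}$ satisfies $1\leq\rho<\infty$.

Now let $b>1$. For real numbers $y_1,\ldots,y_r$ let
\[
W(y_1,\ldots,y_r)=\min_\pi\sum_{j=1}^rb^{1-j}y_{\pi(j)},
\]
where $\pi$ runs over the permutations of $\nhat r$. The function $W$ is symmetric, and the minimum is attained when $y_{\pi(1)}\leq\cdots\leq y_{\pi(r)}$. Since every weight $b^{1-j}$ is at most $1$, increasing one variable by $g\geq0$ increases $W$ by at most $g$. Put
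\[
\Phi_n=t_n-W\big(D_1(n),\ldots,D_r(n)\big)
\qquad\text{and}\qquad
\kappa(b)=\mu b-1-c\mu(b-b^{1-r}).
\]
We claim that, for every $n$,
\begin{equation}\label{drift}
b\,\Phi_n-\Phi_{n+1}\geq\kappa(b)\,t_{n+1}.
\end{equation}

To prove this, let $E_1\leq\cdots\leq E_{r-1}$ be the loads at stage $n$ of the colours other than $i_n$, and let $E=\sum_{j=1}^{r-1}b^{1-j}E_j$. At stage $n$, consider the permutation that puts colour $i_n$ first and the others in increasing order of load. It shows that $W\big(D_1(n),\ldots,D_r(n)\big)\leq D_{i_n}(n)+E/b$. So by \eqref{slack},
\[
b\,\Phi_n\geq b\big((1-c)\mu t_{n+1}+g_n\big)-E.
\]
At stage $n+1$, consider the effect of raising the load of colour $i_n$ by $g_n$. It becomes $c\mu t_{n+1}$, which by \eqref{cap} is at least as large as every $E_j$. So the value of $W$ becomes exactly $E+b^{1-r}c\mu t_{n+1}$. As $W$ has increased by at most $g_n$, we have
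\[
\Phi_{n+1}\leq t_{n+1}-E-b^{1-r}c\mu t_{n+1}+g_n.
\]
Subtracting gives $b\,\Phi_n-\Phi_{n+1}\geq\kappa(b)t_{n+1}+(b-1)g_n$, and the claim follows.

The formula for $\kappa$ defines a continuous function on $[1,\infty)$, and this function is positive. Indeed $\kappa(1)=\mu-1$, while for $b>1$ we have
\[
\kappa(b)=\mu b(1-b^{-r})\big(f_\mu(b)-c\big)>0.
\]

Now suppose that $b>\rho$. By \eqref{cap} we have $(1-rc\mu)t_n\leq\Phi_n\leq t_n$, so $b^{-n}\Phi_n\to0$. Divide \eqref{drift} by $b^{n+1}$ and sum over all $n\geq m$. The left side telescopes, and we obtain
\[
\kappa(b)\sum_{n>m}b^{-n}t_n\leq b^{-m}\Phi_m\leq b^{-m}t_m.
\]
Let $b$ decrease to $\rho$. By monotone convergence, for every $m\geq0$,
\[
\kappa(\rho)\sum_{n>m}\rho^{-n}t_n\leq\rho^{-m}t_m.
\]
Thus the sums $R_m=\sum_{n\geq m}\rho^{-n}t_n$ are finite and satisfy $R_m\geq\big(1+\kappa(\rho)\big)R_{m+1}$. It follows that $\rho^{-n}t_n\leq R_0\big(1+\kappa(\rho)\big)^{-n}$ for all $n$. But then $\limsup t_n^{1/n}\leq\rho/\big(1+\kappa(\rho)\big)<\rho$, a contradiction.
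\end{proof}

\begin{remark} Theorem \ref{scales} resembles the problem of searching for a point on several rays. There too a cyclic geometric strategy is optimal, and the device of comparing a sequence with the geometric sequence of the same growth rate is familiar from the work of Gal (see \cite{AG}). Kupavskii and Welzl \cite{KW} used a potential function, of a different form from $\Phi_n$, to handle strategies that need not be cyclic.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{main} Let $S$ be admissible with exponent $\theta$, and let $\lambda=1+\theta$. Then
\[
c_r(S)=\Gamma_r(\lambda)=1-\frac{r-1}{\lambda rb_0},
\]
where $b_0$ is the root of $b^r-\lambda rb+r-1=0$ that exceeds $1$. Moreover, the infimum defining $c_r(S)$ is attained.
\end{theorem}

\begin{proof} Let $S=A_1\cup\cdots\cup A_r$ be a partition, and let $1<\mu<\lambda$. Pick $\epsilon>0$ such that $(\lambda-\epsilon)/(1+\epsilon)>\mu$. Apply Lemma \ref{interval} with $x=e^{j/(1+\epsilon)}$. For every large integer $j$, it gives a colour $\chi(j)$ such that $FS(A_{\chi(j)})$ contains every integer in $[e^j,e^{\mu(j+1)}]$. Define the sets $V_i$ as in Theorem \ref{scales}, so that $n\in FS(A_i)$ whenever $\log n\in V_i$. The components of $V_i$ have distinct integer left endpoints, so Lemma \ref{logs} applies. Hence
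\[
\max_i\,\dlog\big(FS(A_i)\big)\geq\max_i\,\dbar(V_i)\geq\Gamma_r(\mu).
\]
Letting $\mu$ increase to $\lambda$, we see that $c_r(S)\geq\Gamma_r(\lambda)$.

For the reverse inequality we use the colouring of \cite{CFP}, with $b=b_0$. Put $a\in S$ into $A_i$ if $b^j\leq\log a<b^{j+1}$ for some integer $j\geq0$ with $j\equiv i\pmod r$. (This does not colour $1$ or $2$. If they lie in $S$, colour them arbitrarily.) Since $f_\lambda(b)<1$ we have $\lambda b<b^r$. Let $\mu>\lambda$ be such that $\mu b<b^r$.

Let $n$ be a sum of distinct members of $A_i$, and let $a$ be the largest summand. Then $a\leq n\leq a\,|S\cap[1,a]|$. So if $n$ is large then $a$ is large, and $n\leq a^\mu$ by condition (1) of Definition \ref{admissible}. Thus, for all but finitely many $n\in FS(A_i)$, the number $\log n$ lies in
\[
V=\bigcup_{j\geq0,\ j\equiv i\ (\mathrm{mod}\ r)}[\,b^j,\ \mu b^{j+1}\,].
\]
These intervals are disjoint. The ratio $|V\cap[0,T]|/T$ does not decrease while $T$ is in one of them, and it decreases while $T$ is between two of them. At the right endpoint $T=\mu b^{j+1}$ it is at most
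\[
\frac{(\mu b-1)b^j(1+b^{-r}+b^{-2r}+\cdots)}{\mu b^{j+1}}=f_\mu(b).
\]
So $\dlog\big(FS(A_i)\big)\leq f_\mu(b)$ by Lemma \ref{logs}. Letting $\mu$ decrease to $\lambda$ gives $\dlog\big(FS(A_i)\big)\leq f_\lambda(b_0)=\Gamma_r(\lambda)$ for every $i$.
\end{proof}

To apply the theorem we need some admissible sets. We use Hua's lemma \cite{Hua}, which says that if $Q$ is a polynomial of degree $k\geq1$ with integer coefficients, then
\begin{equation}\label{hua}
\int_0^1\Big|\sum_{m=1}^Ne^{2\pi i\alpha Q(m)}\Big|^{2^k}d\alpha\leq N^{2^k-k+o(1)}\quad\text{as $N\to\infty$.}
\end{equation}

\begin{lemma}\label{examples} Let $k\in\ben$. The following sets are admissible with exponent $1/k$.
\begin{itemize}
\item[(a)] Any set of $k$th powers that contains the $k$th power of every prime.
\item[(b)] The set $P(\ben)\cap\ben$, where $P$ is a polynomial of degree $k$ with positive leading coefficient, $P(\bez)\subseteq\bez$, and no prime divides all the values of $P$.
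\end{itemize}
\end{lemma}

\begin{proof} In case (a) let $P(m)=m^k$. In both cases $Q=k!\,P$ has integer coefficients, and $S\cap[1,x]\subseteq\{P(1),\ldots,P(N)\}$ for some $N=O(x^{1/k})$. This gives condition (1). Let $s=2^k$. By orthogonality, the number of solutions of $Q(m_1)+\cdots+Q(m_s)=k!\,n$ with each $m_i\in\nhat N$ is at most the integral in \eqref{hua}. This gives condition (2).

It remains to check condition (3), so let $\eta>0$. In case (a), let $T_x$ be the set of $k$th powers of primes in $(x,2x]$. By the prime number theorem $|T_x|=x^{1/k+o(1)}$, and each prime divides at most one member of $T_x$.

In case (b), pick $w$ larger than $k$, than $2k/\eta$, and than the leading coefficient of $Q$. For each prime $p$, the value of $P(m)$ modulo $p$ depends only on the value of $m$ modulo a suitable power of $p$. So by the Chinese remainder theorem there is an arithmetic progression, whose difference has no prime factor greater than $w$, on which $P$ is never divisible by any prime $p\leq w$. Let $T_x$ be the set of values in $(x,2x]$ that $P$ takes on the positive terms of this progression. For large $x$ these are the distinct values at $M$ consecutive terms, where $M=x^{1/k+o(1)}$. If $p>w$ is prime, then $Q$ has at most $k$ roots modulo $p$. Hence $p$ divides at most $k(M/p+1)\leq\eta M/2+k$ members of $T_x$, and this is at most $\eta M$ when $x$ is large.
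\end{proof}

\begin{corollary}\label{answer} Conjecture {\rm\ref{conj}} is true. For every $r\geq2$ the value of $c_r$ for the primes is the same as its value for $\ben$, and for each set $S$ in Lemma {\rm\ref{examples}} we have $c_r(S)=\Gamma_r(1+1/k)$.
\end{corollary}

\begin{proof} Combine Theorem \ref{main} with Lemma \ref{examples}, noting that $\ben$ and the set of primes both fall under (a) with $k=1$. By Lemma \ref{calculus}, the right side of \eqref{CFPbound} is $\Gamma_r(2)$.
\end{proof}

For example, $c_3(\ben)=0.8526\ldots$ and $c_4(\ben)=0.7978\ldots$. For two colours the formula simplifies to $\Gamma_2(\lambda)=\frac12\big(1+\sqrt{1-\lambda^{-2}}\big)$. Taking $\lambda=3/2$ gives the value $(3+\sqrt5)/6$, both for the squares and for the squares of primes.

\section{Proof of Lemma \ref{interval}}\label{proof-of-interval}

The proof has three parts. We first show that a dense set of integers has an iterated sumset containing a long progression with small difference. We then show how to correct a residue modulo that difference. Finally we find a dense set of integers each of which is a monochromatic sum in many disjoint ways, so that the repetitions allowed in a sumset can be removed.

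The first lemma is a finite form of \cite[Lemma 3.4]{BHLS}. We allow ourselves a slightly worse constant, which shortens the proof.

\begin{lemma}\label{stabilise} Let $G$ be a finite abelian group, and let $Y\subseteq G$ with $0\in Y$ and $Y=-Y$. If $h$ is an integer with $h\geq3|G|/|Y|$, then $hY$ is the subgroup generated by $Y$.
\end{lemma}

\begin{proof} Put $0Y=\{0\}$, so that $0Y\subseteq Y\subseteq2Y\subseteq\cdots$. If two consecutive terms of this chain are equal, then the chain is constant from that point on, and its final value is the subgroup generated by $Y$. So if the lemma fails, we may pick $g_j\in jY\setminus(j-1)Y$ for each $j\in\nhat h$. Let $g_0=0$.

The translates $g_{3i}+Y$ with $0\leq3i\leq h$ are pairwise disjoint. For if $g_{3i}+Y$ meets $g_{3i'}+Y$ with $i<i'$, then $g_{3i'}\in(3i+2)Y\subseteq(3i'-1)Y$, contrary to the choice of $g_{3i'}$. There are more than $h/3\geq|G|/|Y|$ of these translates, which is impossible.
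\end{proof}

To transfer this to the integers we reduce modulo the largest element, a standard device for sumsets (compare \cite{L}).

\begin{lemma}\label{progression} Let $U\in\ben$ and $0<\delta\leq1$, with $\delta^2U\geq4$. Let $Z\subseteq\nhat U$ with $|Z|\geq\delta U$. Then there exist positive integers $d\leq6/\delta^2$ and $v\leq2U$ with the following property. If $m,H\in\ben$ and $H\geq44m/\delta^2$, then $Hv+w\in(2H)Z$ for every multiple $w$ of $d$ with $|w|\leq mU$.
\end{lemma}

\begin{proof} The $|Z|^2$ ordered pairs from $Z$ have sums in $\nhat{2U}$. So we may pick $v\leq2U$ such that $Z'=Z\cap(v-Z)$ satisfies $|Z'|\geq\delta^2U/2\geq2$. Let $Y=Z'-Z'$. Then $0\in Y$, $Y=-Y$ and $|Y|\geq\delta^2U/2$. Also $Y+v\subseteq2Z$, since $z-z'+v=z+(v-z')$.

Let $L=\max Y$, so that $1\leq L\leq U$, and let $d$ be the greatest common divisor of the members of $Y$. Then $|Y|\leq2L/d+1\leq3L/d$. Hence $d\leq6/\delta^2$ and $L\geq\delta^2U/6$.

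The image of $Y$ in $\bez/L\bez$ has at least $|Y|/3$ elements, and it generates $d\bez/L\bez$. Let $h=\lceil18/\delta^2\rceil$, so that $9L/|Y|\leq h\leq19/\delta^2$. By Lemma \ref{stabilise}, every multiple $w$ of $d$ can be written as $w=y+qL$ with $y\in hY$ and $q\in\bez$. If $|w|\leq mU$, then $|q|\leq h+mU/L\leq h+6m/\delta^2$, and so
\[
h+|q|\leq(38+6m)/\delta^2\leq H.
\]
Since $0$, $L$ and $-L$ all belong to $Y$, it follows that $w\in HY$. Therefore $Hv+w\in H(Y+v)\subseteq(2H)Z$.
\end{proof}

For a finite set $F$ of integers we write $\sigma(F)$ for the sum of its members, with $\sigma(\emptyset)=0$. The next lemma is a well-known greedy argument.

\begin{lemma}\label{residues} Let $d\in\ben$, and let $X$ be a finite subset of $\ben$ such that $|X|\geq2d$ and no prime divides more than $|X|/2$ members of $X$. Then there is some $X_1\subseteq X$ with $|X_1|<d$ such that every residue class modulo $d$ contains $\sigma(F)$ for some $F\subseteq X_1$.
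\end{lemma}

\begin{proof} Start with $X_1=\emptyset$. At each step let $R\subseteq\bez/d\bez$ be the set of residues of the numbers $\sigma(F)$ with $F\subseteq X_1$. We maintain the inequality $|X_1|<|R|$.

Suppose that $R\neq\bez/d\bez$. Then $\{g:R+g=R\}$ is a proper subgroup of $\bez/d\bez$, so it is contained in $p\bez/d\bez$ for some prime $p$ dividing $d$. Since $|X_1|<d\leq|X|/2$, we may pick $a\in X\setminus X_1$ not divisible by $p$. Adding $a$ to $X_1$ replaces $R$ by the strictly larger set $R\cup(R+a)$. We continue in this way until $R=\bez/d\bez$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interval}] We may assume that $\epsilon<\theta$. Throughout the proof $x$ is large, and the terms $o(1)$ depend only on $S$, $r$ and $\epsilon$.

Pick $s$ as in condition (2) of Definition \ref{admissible}, and pick $T_x$ as in condition (3) with $\eta=1/(2r)$. Pick a colour class $A$ such that $X=A\cap T_x$ has at least $|T_x|/r$ members. Then $X\subseteq(x,2x]$, we have $|X|=x^{\theta+o(1)}$, and no prime divides more than $|X|/2$ members of $X$. By condition (2), at most $x^{s\theta-1+o(1)}$ of the $s$-element subsets of $X$ have any one sum. Consequently at most $x^{(s+1)\theta-1+o(1)}$ of the $(s+1)$-element subsets have any one sum.

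Let $B=\lceil x^{\theta-\epsilon/2}\rceil$ and $U=\lceil2(s+1)x\rceil$. Let $Z$ be the set of those $z\in\nhat U$ for which there are $B$ pairwise disjoint $(s+1)$-element subsets of $X$, each with sum $z$. We claim that $|Z|\geq x^{1-o(1)}$.

Given $z\in\nhat U\setminus Z$, take a maximal family of pairwise disjoint $(s+1)$-element subsets of $X$ with sum $z$. Its union has fewer than $(s+1)B$ elements, and meets every $(s+1)$-element subset with sum $z$. So there are at most $(s+1)B\,x^{s\theta-1+o(1)}$ such subsets. Adding over $z$, we find that at most $x^{(s+1)\theta-\epsilon/2+o(1)}$ of the $(s+1)$-element subsets of $X$ have their sum outside $Z$. But $X$ has $x^{(s+1)\theta+o(1)}$ subsets of size $s+1$, so at least half of them have their sum in $Z$. Each member of $Z$ accounts for at most $x^{(s+1)\theta-1+o(1)}$ of these, and the claim follows.

Let $\delta=|Z|/U$, so that $\delta\geq x^{-o(1)}$. Pick $d$ and $v$ as in Lemma \ref{progression}, and let $H=\lceil44d/\delta^2\rceil$. Then $d\leq x^{o(1)}$, $H\leq x^{o(1)}$ and $Hv\leq x^{1+o(1)}$. Pick $X_1\subseteq X$ as in Lemma \ref{residues}.

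Now let $n$ be an integer with $x^{1+\epsilon}\leq n\leq x^{1+\theta-\epsilon}$. Then
\[
0<n-Hv<x(|X|-d)\leq\sigma(X\setminus X_1).
\]
Take members of $X\setminus X_1$ one at a time, and stop just before their total would exceed $n-Hv$. This gives $F_1\subseteq X\setminus X_1$ with
\[
0\leq n-Hv-\sigma(F_1)<2x\qquad\text{and}\qquad|F_1|\leq n/x\leq x^{\theta-\epsilon}.
\]
Pick $F_2\subseteq X_1$ such that $w=n-Hv-\sigma(F_1)-\sigma(F_2)$ is a multiple of $d$. Since $0\leq\sigma(F_2)\leq2x(d-1)$, we have $|w|\leq2xd\leq dU$. So by Lemma \ref{progression} with $m=d$, there are $z_1,\ldots,z_{2H}\in Z$ such that
\[
n=\sigma(F_1)+\sigma(F_2)+z_1+\cdots+z_{2H}.
\]

Finally we replace $z_1,\ldots,z_{2H}$ in turn by $(s+1)$-element subsets of $X$ with those sums. At any point, the number of elements already in use, including those of $F_1$ and $F_2$, is at most $x^{\theta-\epsilon}+d+2H(s+1)$. This is less than $B$. So one of the $B$ disjoint sets with sum $z_j$ avoids all of these elements, and we use that one. At the end we have written $n$ as a sum of distinct members of $X$.
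\end{proof}

All the summands in Lemma \ref{interval} exceed $x$, so we also have control over how many of them there are. For $0<\beta<1$, let $FS_\beta(A)$ be the set of those $n\in\ben$ that are sums of at most $n^\beta$ distinct members of $A$.

\begin{corollary}\label{short} Let $r\geq2$, let $S$ be admissible with exponent $\theta$, let $0<\beta<1$, and let $\lambda=\min\{1+\theta,\ 1/(1-\beta)\}$. Then the least value of $\max_i\dlog\big(FS_\beta(A_i)\big)$ over all partitions $S=A_1\cup\cdots\cup A_r$ is $\Gamma_r(\lambda)$.
\end{corollary}

\begin{proof} The proof of Theorem \ref{main} used only two facts about sums. The first is that, for each $\epsilon>0$ and all large $x$, the sums from some colour class cover the integers in $[x^{1+\epsilon},x^{\lambda-\epsilon}]$. The second is that a sum $n$ with largest summand $a$ satisfies $a\leq n\leq a^{\lambda+o(1)}$. We check both for $FS_\beta$, with the present value of $\lambda$.

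If $x^{1+\epsilon}\leq n\leq x^{\lambda-\epsilon}$, then the representation given by Lemma \ref{interval} has at most $n/x\leq n^{1-1/\lambda}\leq n^\beta$ terms. This gives the first fact. If $n$ is a sum of at most $n^\beta$ distinct members of $S$, the largest of which is $a$, then $n\leq n^\beta a$ and so $n\leq a^{1/(1-\beta)}$. As before we also have $n\leq a^{1+\theta+o(1)}$. This gives the second.
\end{proof}

\end{document}
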